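# Judicious balanced k-partitions of triangle-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balogh, Clemen and Lidický asked how large the minimum $\ell_p$-norm of the class-edge counts over balanced $k$-partitions of a triangle-free graph can be. Wu answered this for $k=2$, fixed $2<p<\infty$ and large $n$. We find the exact value and all extremal graphs, for large $n$, for every $k$ when $4\le p<\infty$, and for all but finitely many $k$ for each $1<p<4$. For $p=\infty$ we find the asymptotic value for every $k$. For $k=2$ we prove Wu's theorem with a threshold on $n$ that does not depend on $p$.

## 1. Introduction

Let $n=km$. For an $n$-vertex graph $G$ and $1\le p\le\infty$, put
$$D_{k,p}(G)=\min\|(e(A_1),\dots,e(A_k))\|_p ,$$
where the minimum is over partitions of $V(G)$ into $k$ classes of size $m$. Let $M_{k,p}(n)$ be the maximum of $D_{k,p}(G)$ over triangle-free $G$. Balogh, Clemen and Lidický [2, Question 1.7] asked for $M_{k,p}(n)$ for all $k\ge2$ and $p\ge1$.

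**Previous results.** For large $n$, they proved the sharp bounds $M_{2,1}(n)\le n^2/16$ and $M_{3,1}(n)\le n^2/36$. They also proved that $M_{2,\infty}(n)=n^2/18$ for large $n$ divisible by $12$, and that $M_{3,\infty}(n)=(1/48+o(1))n^2$. See also the recent account in [3].

Wu [4] extended the bound $n^2/16$ to $p\le 2$. His main theorem says that for fixed $2<p<\infty$ and even $n\ge n_p$, every graph attaining $M_{2,p}(n)$ is complete bipartite. His threshold $n_p$ is not claimed to be uniform as $p\to2$ or $p\to\infty$. To my knowledge, no sharp bound was known for any $k\ge4$, or for $k=3$ and $2<p<\infty$.

**New results.** Put $f(a)=a(m-a)$. For an integer $0\le a\le m$, let $Q(a)=\|(f(a_1),\dots,f(a_k))\|_p$, where the integers $a_i$ sum to $a$ and differ by at most one.

**Theorem 1.** For every real $p>1$ there is $k_0(p)\ge3$, with $k_0(p)=3$ whenever $p\ge4$, such that the following holds. If $k\ge k_0(p)$ and $n=km$ is sufficiently large in terms of $k$ and $p$, then
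$$M_{k,p}(n)=\max_{0\le a\le m}\min\{f(a),Q(a)\}.$$
The extremal graphs are exactly the graphs $K_{a,n-a}$ for the one or two maximizing integers $a$. With $\eta=k^{1/p}$,
$$a=\frac{k-\eta}{k^2-\eta}\,n+O_{k,p}(1),\qquad M_{k,p}(n)=\frac{\eta(k-1)(k-\eta)}{k(k^2-\eta)^2}\,n^2+O_{k,p}(n).$$

**Theorem 2.** There is an absolute constant $n_0$ such that, for all even $n\ge n_0$ and all $2\le p\le\infty$,
$$M_{2,p}(n)=\max_a D_{2,p}(K_{a,n-a}).$$
If $p<\infty$, every extremal graph is complete bipartite.

**Theorem 3.** For every $k\ge2$,
$$M_{k,\infty}(n)=\frac{n^2}{k(k+1)^2}+O_k(n^{3/2}).$$

Theorem 2 contains the main theorem of [4]. In Theorem 1, "$p\ge4$" cannot be replaced by "$p\ge3$"; see the end of Section 5. We do not settle $p=1$ with $k\ge4$, or the range $3\le k<k_0(p)$ for $p<4$.

Section 2 uses a matching to handle graphs with $\alpha(G)\ge n-m$ exactly. The rest of the paper shows that all other graphs fall short by a constant multiple of $n^2$. The main tool is a process that shrinks a family of independent sets until there is room for another one.

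## 2. Graphs with a large independent set

For $0\le a\le m$ put $H(a)=D_{k,p}(K_{a,n-a})$. This is the minimum of $\|(f(a_i))_i\|_p$ over nonnegative integers with $\sum_i a_i=a$.

**Lemma 4.** Let $G$ be triangle-free with $\alpha(G)\ge n-m$. Then $D_{k,p}(G)\le H(a)$ for some $a\le m$. If moreover $p<\infty$, $m>4k$ and $D_{k,p}(G)=M_{k,p}(n)$, then $G$ is complete bipartite.

*Proof.* Let $I$ be an independent set of size $n-m$, and let $J$ be its complement. Take a maximum matching of $G[J]$, with $\nu$ edges. Its edges and the unmatched vertices split $J$ into $a=m-\nu\ge m/2$ cliques, which we call blocks. We use two constructions.

(a) Take $J$ as one class. The unmatched vertices are independent, and each is adjacent to at most one end of each matching edge. Mantel's theorem therefore gives
$$e(J)\le\nu^2+\nu(m-2\nu)=f(a).$$
(This is the triangle case of a theorem of Alon and Frankl [1].) If equality holds and $\nu>0$, the matched vertices induce $K_{\nu,\nu}$, and each unmatched vertex is joined to a whole side. It is always the same side, since there is no augmenting path. So $G[J]$ is complete bipartite.

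(b) Let $\sum_i a_i=a$ with $0\le a_i\le m/2$. Split $J$ into sets $J_i$, each consisting of $a_i$ blocks, and complete $J_i$ to a class $A_i$ with vertices of $I$. Let $S_i$ be a maximum independent subset of $J_i$, so $|S_i|\le a_i$. Neighbourhoods are independent, so
$$e(A_i)\le\sum_{y\in A_i\setminus S_i}|N(y)\cap J_i|\le f(|S_i|)\le f(a_i).$$
Equality forces $J_i\setminus S_i$ to be independent and completely joined to $S_i$.

Let $(a_i)$ attain $H(a)$. If some $a_i>m/2$, then $H(a)\ge f(a_i)\ge f(a)$, and we use (a). Otherwise we use (b). In both cases $D_{k,p}(G)\le H(a)$.

Now assume the additional hypotheses. Then equality holds in the construction used. Also $e(J)>0$, because $M_{k,p}(n)>0$. In case (b), equality holds in every class for every distribution of the blocks, and some $a_i\ge3$. So no three vertices of $J$ span exactly one edge, and $G[J]$ is complete multipartite. Thus in both cases $G[J]$ is complete bipartite.

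Each vertex of $I$ has neighbours in at most one side of $J$. Hence $G$ is a spanning subgraph of a complete bipartite graph $K$. Suppose an edge of $K$ is missing from $G$. Since $K$ is edge-transitive and $D_{k,p}(K)>0$, some optimal partition of $K$ has this edge inside a class. Then $D_{k,p}(G)<D_{k,p}(K)$, a contradiction. ∎

## 3. The shrinking process

Replace each vertex of a triangle-free graph $G$ by an interval of length $1/m$. This gives a space $V$ of measure $k$, in which two points are adjacent when their vertices are. For measurable sets, write $|X|$ for the measure and put
$$d(y,X)=|N(y)\cap X|,\qquad e(X,Y)=\int_X d(y,Y)\,dy,\qquad e(X)=\tfrac12e(X,X).$$
Let $\alpha(X)$ be the largest measure of an independent subset of $X$. Neighbourhoods are independent, and every edge in $X$ has an end outside a largest independent subset. Hence
$$d(y,X)\le\alpha(X),\qquad e(X)\le\alpha(X)\bigl(|X|-\alpha(X)\bigr).\tag{1}$$

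Let $D^*$ be the infimum of $\|(e(A_i))_i\|_p$ over partitions of $V$ into $k$ sets of measure $1$. Uniformly in $p$,
$$D_{k,p}(G)\le m^2D^*+O_k(n^{3/2}).\tag{2}$$
To see this, put each vertex independently into class $i$ with probability equal to the fraction of its interval lying in $A_i$. The class sizes have mean $m$ and variance $O(n)$. The edge counts have mean $m^2e(A_i)$ and variance $O(n^3)$. Apply Chebyshev's inequality, then move $O_k(\sqrt n)$ vertices to restore balance.

**Filling.** Put $\phi(x)=x(1-x)$. Let $I_1,\dots,I_k$ be disjoint independent sets of measure at most $1$, and suppose the remainder $R$ of $V$ has positive measure. Put $\theta_i=(1-|I_i|)/|R|$.

Form $A_i$ by adding to $I_i$ a $\theta_i$-fraction of the part of $R$ in each vertex interval. This is the continuous form of the random completion used in [2, 4]. By (1), with $\rho=\alpha(R)$,
$$e(A_i)=\theta_ie(I_i,R)+\theta_i^2e(R)\le\phi(\theta_i\rho)-\theta_i\bigl(\rho|I_i|-e(I_i,R)\bigr)\le\phi(\theta_i\rho).\tag{3}$$

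**Lemma 5.** If $D^*>0$, there are disjoint independent sets $I_1,\dots,I_k$ of a common measure $s\in(0,1)$ whose remainder $R$ satisfies $\alpha(R\cup I_k)=s$.

*Proof.* Maintain a family of disjoint independent sets of common measure $s$, and let $W$ be the rest of $V$. Start with $s=1$ and a maximal such family. It has fewer than $k$ members, and $\alpha(W)<1$. Repeat the following two moves.

- While $\alpha(W)<s$, decrease $s$ continuously by moving points from all members into $W$.
- When $\alpha(W)=s$, extract an independent set of measure $s$ from $W$ as a new member.

During shrinking, $\alpha(W)$ is positive, continuous and nondecreasing. So the next extraction occurs before $s$ reaches $0$, and $\alpha(W)\le s$ throughout. Stop when the $k$th member $I_k$ is extracted. ∎

**Proof of Theorem 3.** In Lemma 5 we have
$$\alpha(R)\le\min\{s,k(1-s)\}\le\frac k{k+1}.$$
Filling with $\theta_i=1/k$ gives $e(A_i)\le\phi(1/(k+1))=k/(k+1)^2$. The upper bound follows from (2).

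For the lower bound take $K_{a,n-a}$ with $a=\lfloor km/(k+1)\rfloor$. In any balanced partition, some class contains between $a/k$ and $a$ vertices of the smaller side. That class spans at least $km^2/(k+1)^2-O(m)$ edges. ∎

## 4. Proof of Theorem 2

Let $k=2$ and $2\le p\le\infty$.

Consider the complete bipartite graph whose smaller side has measure $1/2$. Its two edge counts are $\phi(1/4\pm y)$ for some $0\le y\le1/4$. Put $A=3/16-y^2\in[1/8,3/16]$. The sum of their squares is $1/16+2(A-1/8)^2$. The sum of their cubes is
$$2A^3+\tfrac32A\bigl(\tfrac3{16}-A\bigr)\ge2\bigl(\tfrac3{16}\bigr)^3,\tag{4}$$
because the left side has derivative $6(A-\frac18)(A-\frac38)\le0$. If instead the smaller side has measure $2/3$, one of the two counts is at least $2/9$.

Let $\Lambda_p$ be the largest of $2/9$, $\;0.1767\cdot2^{1/p}$ and, when $p\le3$, the number $0.236$. By comparison of norms, $M_{2,p}(n)\ge\Lambda_pm^2-O(m)$, with an absolute implied constant. Put
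$$c=(0.2139,\,0.0961),\qquad c'=(0.176,\,0.176).$$
We have $\|c\|_2<0.2345$ and $\|c\|_3<0.2202$. So both vectors have $\ell_p$-norm at most $\Lambda_p-0.0007$.

By (2) and Lemma 4, it suffices to prove that $D^*\le\max\{\|c\|_p,\|c'\|_p\}$ whenever $a:=\alpha(V)<1$.

*Case 1: there are two disjoint independent sets of measure $0.69$.* Fill them from the remainder $R$, which has measure $0.62$. Each count is at most $\phi(0.31)=0.2139$. Their sum is at most $\frac12e(R,V)\le0.31$. So the norm is at most $\|c\|_p$.

*Case 2: $e(V)\le0.704$.* Halve every vertex interval. Both counts are at most $0.176$.

*Case 3: neither holds.* The average degree equals $e(V)$, so $a\ge e(V)>0.704$. Let $I$ be a largest independent set and put $J=V\setminus I$. Then $\alpha(J)<0.69$. Adjacent points have disjoint neighbourhoods, so the points of degree at least $0.69$ form an independent set. Therefore
$$e(V)+e(J)=e(J,V)\le0.69(2-a)+0.69(a-0.69)=0.9039,$$
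and $e(J)<0.2$.

Add a $\frac{1-a}{2-a}$-fraction of $J$ to $I$. The two counts are at most $\frac{a(1-a)}{2-a}$ and $\frac{0.2}{(2-a)^2}$. If $a\ge0.91$, these are at most $0.09$ and $0.2$. If $a<0.91$, they are at most $3-2\sqrt2<0.172$ and $0.169$. ∎

## 5. The bipartite optimum

From now on we assume one of the following.

- **(A)** $4\le p<\infty$ and $k\ge3$.
- **(B)** $1<p<4$ is fixed and $k$ is sufficiently large.

Put $\psi=\phi^p$, $\eta=k^{1/p}$, and
$$\epsilon=\frac{\eta-1}{k-1},\qquad r=\frac{k(k-\eta)}{k^2-\eta},\qquad u=1-r,\qquad\Gamma=\phi(r).$$
Direct calculation gives $r<k/(k+1)$ and
$$\Gamma^p=k\psi(r/k),\qquad r=(1-\epsilon)(1-r/k),\qquad \frac{ku}r=\frac\eta{1-\epsilon}.\tag{5}$$
In case (B), as $k\to\infty$ we have $\epsilon\to0$, $u\to0$ and $ku\to\infty$.

**Lemma 6.**

(i) $\epsilon\le0.16$, $\;u/r\le0.53$, $\;(1-\epsilon)^{-p}\le2$, and $\psi(\frac1{k+1})\le\frac32\psi(r/k)$.

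(ii) $\psi'(u)>\psi'(r/k)$, and $\psi(\rho)+k\psi(\rho/k)<2\Gamma^p$ for $r<\rho\le k/(k+1)$.

*Proof.* (i) We have
$$\frac1r=\frac1k+\frac1{1-\epsilon},\qquad \frac{\phi(1/(k+1))}{\phi(r/k)}=\frac{(1-\epsilon/(k+1))^2}{1-\epsilon}.$$
This settles case (B).

In case (A), $p(\eta-1)\le4(k^{1/4}-1)$. Hence $p\epsilon\le0.6324$ and $\epsilon\le0.1581$, which gives $u/r\le0.53$. Next,
$$-p\log(1-\epsilon)\le p\epsilon+0.6p\epsilon^2\le p\epsilon+0.06<\log2 .$$
Finally,
$$\log\frac{\psi(1/(k+1))}{\psi(r/k)}\le p\epsilon\,\frac{k-1}{k+1}+0.06\le\frac{4(k^{1/4}-1)}{k+1}+0.06\le\frac13+0.06<\log\frac32 .$$
The third inequality uses $h^4-12h+13>0$ with $h=k^{1/4}$.

(ii) The ratio
$$\frac{\psi'(1-\rho)}{\psi'(\rho/k)}=\left(\frac{k^2(1-\rho)}{k-\rho}\right)^{p-1}\frac{k(2\rho-1)}{k-2\rho}$$
is log-concave on $(1/2,1)$, because $1-\rho<k-\rho$ and $2\rho-1<k-2\rho$. It equals $1$ at $\rho=k/(k+1)$.

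At $\rho=r$ it equals $(\frac ru-1)\frac{k-r}{k-2r}$. This exceeds $1$, since $r>2/3$ when $k\ge4$ and $r>0.65$ when $k=3$. So the ratio exceeds $1$ on $[r,k/(k+1))$. Thus $\psi(1-\rho)+k\psi(\rho/k)$ strictly decreases from its value $2\Gamma^p$ at $r$. Since $\psi(1-\rho)=\psi(\rho)$, this proves (ii). ∎

**Lemma 7.** Let $F(a)=\min\{f(a),Q(a)\}$, and let $m$ be large. Then $H\le F$ and $\max F=\Gamma m^2+O(m)$. The function $F$ has at most two maximizers. They satisfy $a=rm+O(1)$ and $H(a)=F(a)$.

*Proof.* Clearly $H\le F$. The function $Q$ is strictly increasing, with $Q(a)=m^2\eta\,\phi(\frac a{km})+O(m)$. The function $f$ is strictly decreasing for $a\ge m/2$. The curves $\phi(\rho)$ and $\eta\phi(\rho/k)$ cross at $r>1/2$ with nonzero slopes of opposite signs. This gives every claim except $H(a)=F(a)$.

Let $a=rm+O(1)$ and $\sum_i a_i=a$. If some $a_i\ge m-a$, then $f(a_i)\ge f(a)$. So assume that every $a_i<m-a=um+O(1)$.

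The function $\psi'$ is log-concave, hence unimodal, on $(0,1/2)$. Also $u>r/k$ and $\psi'(u)>\psi'(r/k)$. Put $j=\lfloor a/k\rfloor$ and $\Delta_i=f(i+1)^p-f(i)^p$. For large $m$ it follows that $\Delta_i\le\Delta_j$ when $i<j$, and $\Delta_i\ge\Delta_j$ when $j<i<m-a$.

Hence, on the integers of $[0,m-a]$, the function $f^p$ lies on or above the line through its values at $j$ and $j+1$. Summing gives $\sum_i f(a_i)^p\ge Q(a)^p$. ∎

The main step is the following, proved in Section 6.

**Proposition 8.** Under (A) or (B), there is $c_{k,p}>0$ such that every triangle-free graph with $\alpha(V)\le k-1$ has $D^*\le\Gamma-c_{k,p}$.

**Proof of Theorem 1.** By Lemma 7, $M_{k,p}(n)\ge\max F=\Gamma m^2+O(m)$. By Proposition 8 and (2), an extremal graph has $\alpha(G)>n-m$ when $m$ is large. By Lemma 4 it is $K_{a,n-a}$ for some $a\le m$. Lemma 7 now gives the exact value, the extremal graphs and the asymptotics. ∎

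**Remark.** The formula fails for $k=p=3$. In a balanced $3$-partition of $K_{n/2,n/2}$, some two classes take fractions $x_1,x_2\le1/2$ of their vertices from the same side, with $x_1+x_2\ge1/2$. By (4), the norm is at least $2^{1/3}\frac3{16}m^2>0.2362m^2$. However, $\Gamma<0.2361$.

## 6. Proof of Proposition 8

Call $\sum_i e(A_i)^p/\Gamma^p$ the *cost* of a partition. Suppose the proposition fails for $(k,p)$. Then there is a sequence of graphs with $\alpha(V)\le k-1$ and $\liminf D^*\ge\Gamma$.

Pass to a subsequence along which the finitely many scalar parameters defined below converge. We identify these parameters with their limits. We also omit additive errors that tend to zero along the sequence; they are uniform over points of $V$. With this convention, **every partition has cost at least $1$**. The notation $o(\cdot)$ is reserved for $k\to\infty$ in case (B).

Take $I_1,\dots,I_k$, $R$ and $s$ from Lemma 5. Put
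$$W=R\cup I_k,\qquad x=1-s,\qquad t=|R|=kx,\qquad\rho=\alpha(R).$$
Thus $\alpha(W)=s$. The *first partition* is obtained by filling $I_1,\dots,I_k$. By (3), its cost is at most $K:=\psi(\rho/k)/\psi(r/k)$. Hence
$$r\le\rho\le\min\{s,t\}\le\frac k{k+1},\qquad 1\le K\le\frac32,\qquad \frac sr\le\frac1{1-\epsilon}.\tag{6}$$
The last bound follows from $t\ge r$ and (5). Finally put
$$q=t-\rho,\qquad v=q/\rho,\qquad \tau=t/r\ge1+v .$$

When $v$ is small, $R$ is nearly independent, and we exchange $I_k$ for a largest independent subset of $R$. When $v$ is large, we exchange $I_k$ for a neighbourhood.

### 6.1 Exchanging a largest independent set

Assume $v\le1$. Let $Z\subseteq R$ be independent with $|Z|=\rho$, and put $R'=W\setminus Z$. Then $|R'|=s+q$ and $\alpha(R')=s$. The *second partition* is obtained by filling $I_1,\dots,I_{k-1},Z$ from $R'$. Define
$$\lambda=\frac s{s+q},\qquad \mu=1-\frac{e(Z,R')}{\rho(s+q)},\qquad K'=\frac{\psi(\lambda x)}{\psi(r/k)}.$$
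By (1), $\mu\ge1-\lambda$. The number $k\lambda x=\lambda\rho+(1-\lambda)s$ lies between $\rho$ and $\min\{s,t\}$. So $K\le K'\le3/2$.

**The class containing $Z$.** Since $e(R')\le sq$, its edge count is at most
$$\phi(\rho)\Bigl(1-\mu+\frac{1-\rho}\rho\,\lambda(1-\lambda)\Bigr).$$
Here $1-\lambda\le\min\{\mu,1/2\}$, and $(1-z)(1+zu/r)$ decreases in $z\ge0$. So for every $0\le z\le\min\{\mu,1/2\}$, this class contributes at most $\chi(z)\psi(\rho)/\Gamma^p$ to the cost, where
$$\chi(z)=\bigl[(1-z)(1+zu/r)\bigr]^p .$$

**The other classes.** For $i<k$ put
$$\gamma_i=\frac{e(I_i,R)}{s\rho},\qquad\gamma_i'=\frac{e(I_i,R')}{s^2},\qquad\sigma=\frac s{1-\rho/k},$$
$$\beta_i=1-\sigma(1-\gamma_i),\qquad\beta_i'=1-\sigma(1-\gamma_i').$$
All these numbers lie in $[0,1]$. By (3), class $i$ has edge count at most $\beta_i\phi(\rho/k)$ in the first partition. Since $\lambda x\ge\rho/k$, it has edge count at most $\beta_i'\phi(\lambda x)$ in the second. We claim that
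$$\beta_i+\beta_i'\le1+\delta,\qquad\text{where }\ \delta=\min\bigl\{\epsilon+(1-\epsilon)v,\ 2\mu+\tfrac43v\bigr\}.\tag{7}$$

For the first bound, every $y$ has $d(y,R)+d(y,R')\le s+q$. Therefore
$$s(2-\gamma_i-\gamma_i')\ge\rho(1-\gamma_i)+s(1-\gamma_i')\ge\rho-q .$$
Now use $\rho/(1-\rho/k)\ge1-\epsilon$.

For the second bound, there are no edges between $N(y)\cap Z$ and $N(y)\cap R'$. So the fractions $d(y,Z)/\rho$ and $d(y,R')/(s+q)$ have product at most $\mu$, and hence sum at most $1+\mu$. It follows that
$$\gamma_i+\gamma_i'\le1+\mu+v+(1-\lambda)\le1+2\mu+v .$$
Together with $1-\sigma=q/(k-\rho)\le v/3$, this proves (7).

**Comparing the two partitions.** By (7) and convexity, $\beta_i^p+(\beta_i')^p\le1+\delta^p$. The first partition gives $1+\sum_{i<k}\beta_i^p\ge k/K$. The second therefore gives
$$1\le\frac{\psi(\rho)}{\Gamma^p}\,\chi(z)+K'\Bigl(1+\delta^p-\frac1K\Bigr)\qquad\bigl(0\le z\le\min\{\mu,\tfrac12\}\bigr).\tag{8}$$

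Suppose $\mu=0$. Then $q=\delta=0$ and $K'=K$. So (8) and Lemma 6(ii) force $\rho=r$. Now $K=1$, so every class of the first partition attains the bound $\phi(r/k)$. Thus $e(I_i,R)=rs$ for all $i\le k$. Since $|R|=r$, the average degree on $R$ is at least $ks=k-r>k-1$. This contradicts $\alpha(V)\le k-1$. Hence $\mu>0$.

We next simplify (8). Since $K\le(\rho/r)^p$, (6) and Lemma 6(i) give $(s/\rho)^p\le2/K$. By convexity,
$$\frac{K'}K\le\Bigl(\lambda+(1-\lambda)\frac s\rho\Bigr)^p\le1+(1-\lambda)\frac{2-K}K .$$
Insert this and $\psi(\rho)/\Gamma^p\le2-K$ into (8), and divide by $2-K$. The result is
$$1-\chi(z)\le\frac{K'\delta^p}{2-K}+(1-\lambda)\frac{K-1}K\le3\delta^p+\frac{1-\lambda}3 .\tag{9}$$
Finally, for $\mu<1$ we have $(1-\epsilon)v\le q/s\le\mu/(1-\mu)$. So (7) gives
$$\delta\le0.16+\frac\mu{1-\mu},\qquad\text{and}\qquad\delta\le4\mu\ \text{ if }\mu\le0.1 .\tag{10}$$

### 6.2 Excluding small $v$

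**Case (B).** Fix $v_0=v_0(p)\in(0,0.1]$ with $3(4v_0)^p\le v_0/8$. Take $k$ large enough that $\epsilon\le v_0$.

Suppose $v\le v_0$, and put $z=\min\{\mu,v_0\}>0$. Then $1-\lambda\le z$, and $\delta\le4z$ by (7) and (10). The right side of (9) is at most $z/8+z/3<0.46z$. The left side is at least $z(1-u/r)\ge0.47z$. This contradiction shows that **$v>v_0$ in case (B)**.

**Case (A).** Suppose first that $v\le1/2$. Put $z=\min\{\mu,1/3\}$, so $z>0$ and $z\ge1-\lambda$. Then $3\delta^p\le3\delta^4\le1.25z$, for the following reasons.

- If $\mu\le0.1$, use $\delta\le4\mu$.
- If $0.1\le\mu\le0.3$, the convex function $3(0.16+\frac\mu{1-\mu})^4$ is below $1.25\mu$ at both endpoints.
- If $\mu\ge0.3$, use $\delta\le0.58$, which follows from (7).

So the right side of (9) is less than $1.6z$. On the other hand, for $0<z\le1/3$,
$$-\log\chi(z)\ge1.88z+2z^2>1.6z+2.75z^2\ge-\log(1-1.6z).$$
This contradicts (9). Hence $v>1/2$.

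Larger values of $v$ force better bounds on the parameters.

**Lemma 9.** Assume (A), and put $T(h)=h+1/(h^2+h+1)$. If $h,\omega\ge1$ and $\tau\ge\omega T(h)$, then
$$k\ge h^4,\qquad\epsilon\le\frac1{1+h+h^2+h^3},\qquad\frac ur\le\frac{T(h)}{h^4},\qquad p\Bigl(\frac sr-1\Bigr)\le\frac{27}{64h^3\omega}.$$

*Proof.* By (5),
$$\tau_0:=\frac{ku}r=\eta+\frac{\eta-1}{\eta^{p-1}-1}\le T(\eta).$$
Also $0\le s/r-1=(\tau_0-\tau)/k$. Since $T$ is increasing on $[1,\infty)$, we get $\eta\ge h$. The first three bounds now follow from $k\ge\eta^4$.

For the last bound, $\tau_0-\tau\le\eta-\omega h$. The maximum over $\eta$ of $p(\eta-\omega h)\eta^{-p}$ is $(1-1/p)^{p-1}(\omega h)^{1-p}$. This is at most $\frac{27}{64}(\omega h)^{-3}$. ∎

Put $L=(s/r)^p$, so $K\le K'\le L$. Then (8) implies
$$\chi(z)+L(1+\delta^4)\ge2 .$$
In each row of the following table, apply Lemma 9 with $\omega=1$, together with Lemma 6(i). The entries use
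$$L\le\exp\frac{27}{64h^3},\qquad \mu\ge1-\lambda\ge\frac v{v+s/r},\qquad \delta\le\epsilon+(1-\epsilon)v .$$

| range of $v$ | $h$ | $\epsilon\le$ | $u/r\le$ | $L\le$ | $z$ | $\chi(z)\le$ | $\delta^4\le$ |
|---|---|---|---|---|---|---|---|
| $[0.50,0.66]$ | 1.23 | 0.16 | 0.53 | 1.255 | 0.32 | 0.401 | 0.261 |
| $[0.66,0.80]$ | 1.43 | 0.14 | 0.40 | 1.156 | 0.38 | 0.261 | 0.471 |
| $[0.80,0.88]$ | 1.60 | 0.11 | 0.28 | 1.109 | 0.43 | 0.167 | 0.637 |

In every row, $\chi(z)+L(1+\delta^4)<1.99$. Hence **$v>0.88$ in case (A)**.

### 6.3 Exchanging a neighbourhood

We no longer assume $v\le1$. First we show that
$$e(R)\le r(t-r)+(s-r)^2 .\tag{11}$$
If $t\le2\rho$, this follows from (1) and
$$\rho(t-\rho)-r(t-r)=(\rho-r)(t-\rho-r)\le(\rho-r)^2.$$
If $t\ge2\rho$, use $e(R)\le\rho t/2$. The function $\rho t/2-r(t-r)$ decreases in $t$ and equals $(\rho-r)^2$ at $t=2\rho$.

Let $\mathbb E_0$ denote the uniform average over $y\in I_1\cup\dots\cup I_k$, and write $d(y)=d(y,R)$. In the first partition, $ke(A_i)=e(I_i,R)+e(R)/k$. The $p$th power mean of these $k$ numbers is at least
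$$k\phi(r/k)=rs+r(t-r)/k.$$
By (11) and the inequalities of Minkowski and Jensen,
$$(\mathbb E_0d^p)^{1/p}\ge\bar r:=r-\frac{(s-r)^2}{ks}.$$

Let $\mathbb E$ denote expectation for the probability measure with density $d^{p-1}/\mathbb E_0d^{p-1}$ relative to the uniform one. Put $\kappa=(s/\bar r)^p-1$. Then
$$\mathbb Ed=\frac{\mathbb E_0d^p}{\mathbb E_0d^{p-1}}\ge\bar r.$$
Since $d\le s$, the density is at most $s^p/\mathbb E_0d^p\le1+\kappa$. Define
$$g(y)=\mathbb E_{y'}\,|N(y)\cap N(y')\cap R|\in[0,1],\qquad \xi(y)=\frac{s\,(1-d(y))}{tu(1-\epsilon)}>0 .$$
We claim that
$$g\le\kappa+\xi^p,\qquad \mathbb E\xi\le\frac{s(1-\bar r)}{tu(1-\epsilon)},\qquad \mathbb E[g\mathbf 1_P]\ge\frac{\pi^2\bar r^2}t .\tag{12}$$
In the last inequality, $P$ is any set of probability $\pi$ consisting of the points with the smallest values of $\xi$, with ties broken arbitrarily.

The second inequality is immediate. For the third, Cauchy–Schwarz gives
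$$\mathbb E[g\mathbf 1_P]\ge\int_R\mathbb P\bigl(P\cap N(z)\bigr)^2\,dz\ge\frac{(\mathbb E[d\,\mathbf 1_P])^2}t\ge\frac{\pi^2\bar r^2}t .\tag{13}$$

For the first, fix $y$ and put $Z_y=N(y)\cap R$. Fill $I_1,\dots,I_{k-1},Z_y$ from $W\setminus Z_y$. This set has independence number $s$ and measure $t'=t+s-d(y)\ge t$.

The class containing $Z_y$ has $\theta=(1-d(y))/t'\ge1/k$. By (3) and (5), its edge count is at most
$$\phi(\theta s)\le\frac st(1-d(y))\Bigl(1-\frac rk\Bigr)=\xi(y)\,\Gamma .$$

For the other classes, put $w_i=e(I_i,Z_y)/s\le1$. Every point has at most $s$ neighbours in $W$, so $e(I_i,W\setminus Z_y)\le s(s-w_i)$. By (3), for $i<k$ the edge count of class $i$ is at most
$$\phi(sx/t')(1-w_i)\le\frac sr\,\phi(r/k)(1-w_i).$$
Thus the cost is at most
$$\xi(y)^p+(1+\kappa)\Bigl(1-\frac1k\sum_{i=1}^kw_i\Bigr)\le\xi(y)^p+1+\kappa-g(y),$$
where the last step uses the bound on the density. The cost is at least $1$, so (12) follows.

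### 6.4 Completion of case (A)

Put $\omega=\tau/1.88\ge1$. Lemma 9 with $h=1.7$ gives
$$k\ge9,\qquad \epsilon\le0.0953,\qquad r\ge0.816,\qquad p(s/r-1)\le0.08587/\omega .$$
In particular $s/r\le1.0215$, and
$$r-\bar r\le0.0024(s-r)\le\min\{0.0024u,\ 0.00006r\}.$$
So $p(s/\bar r-1)\le0.0861/\omega<(\log1.09)/\omega$. Consequently
$$\omega\kappa\le0.09,\qquad\omega\bar r^2/t\ge0.43,\qquad\omega\,\mathbb E\xi\le0.61 .$$

Since $g\le1$, (12) gives $g\le\kappa+\xi^4$. Hence $\omega g\le0.09+(\omega\xi)^4$. Let $X$ be the nondecreasing rearrangement of $\omega\xi$ on $[0,1]$. By (12), for every $\pi\in[0,1]$,
$$\int_0^\pi X^4\ge\max\{0,\ 0.43\pi^2-0.09\pi\}=\int_0^\pi\ell,$$
where $\ell(\pi)=0.86\pi-0.09$ for $\pi\ge9/43$ and $\ell(\pi)=0$ otherwise.

By concavity, $\ell^{1/4}\le X+\frac14X^{-3}(\ell-X^4)$. The function $X^{-3}$ is positive, bounded and nonincreasing. So the preceding inequalities imply $\int_0^1X^{-3}(\ell-X^4)\le0$. Therefore
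$$0.61\ge\int_0^1X\ge\int_0^1\ell^{1/4}=\frac{0.8}{0.86}\bigl(0.77^{5/4}-0.09^{5/4}\bigr)>0.62 .$$
This contradiction proves the proposition in case (A).

### 6.5 Completion of case (B)

Implied constants here depend only on $p$.

**The remainder is large.** We have $\tau\,\mathbb E\xi\le1+o(1)$, $\;\tau\bar r^2/t=1-o(1)$ and $\kappa=O(u)$. Put $\zeta=(1+v_0)^{-1/2}$ and $P=\{\xi\le\zeta\}$. Since $\tau\ge\zeta^{-2}$, Markov's inequality gives $\mathbb P(P)\ge1-\zeta-o(1)$.

By (12) and $g\le1$, we have $\xi\ge g-\kappa$ everywhere, and $\xi\ge\zeta^{1-p}(g-\kappa)$ on $P$. Take expectations and multiply by $\tau$. The last inequality of (12), applied to $P$ and to the whole space, gives
$$1+o(1)\ge1+(\zeta^{1-p}-1)(1-\zeta)^2-\zeta^{1-p}\kappa\tau .$$
So $\kappa\tau$ is bounded below by a positive constant, and therefore so is $ut$.

Fix a graph far enough along the sequence. There is a constant $C=C(p)\ge32p$ such that the process of Lemma 5 ends with $Cukx\ge1$ and $x\le2u$. We modify that process to obtain a partition of cost less than $1$.

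**Where to intervene.** During the process, let $W$ and $x=1-s$ denote the current values. Let $j$ be the number of members still missing. Consider the first moment at which $j\le Cukx$. It occurs before the last extraction.

Write $j_0\ge1$ and $x_0$ for the values at this moment, and put $t_0=kx_0$. Since $x$ starts at $0$ and moves continuously, while $j$ drops by one at a time,
$$\tfrac12Cut_0\le j_0\le Cut_0 .$$
Hence $t_0\ge1/(Cu)$ and $j_0/k\le2Cu^2$. At this moment $|W|\le j_0+t_0\le2t_0$.

**Special sets.** Put $w(Y)=e(Y,V)/k$ and $b=2pu$. Thus $w(W)$ is the average of $d(y,W)\le1$ over $y\in V$.

Suppose $w(W)\ge1-b$. Then at least half of all points $y$ have $d(y,W)\ge1-2b$. By the Cauchy–Schwarz argument of (13), one of these points gives an independent set $S=N(y)\cap W$ with
$$|S|\ge1-2b,\qquad w(S)\ge\frac{(1-2b)^2}{2|W|}\ge\frac1{4|W|}.$$

From the chosen moment on, add one move, with priority over the other two. Whenever $w(W)\ge1-b$, extract such a set $S$ as a *special* member. Special members are never shrunk. As before, stop when there are $k$ members, and call the final remainder $R$.

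Then $w(R)\le1-b$. Indeed, each of the initial special extractions lowers $w(W)$ by at least $1/(8t_0)$, and
$$\frac{j_0}{8t_0}\ge\frac{Cu}{16}\ge b.$$
So $w(W)\le1-b$ is reached within $j_0$ extractions. It then persists, because $w(W)$ increases only continuously and the new move applies at equality.

**The cost.** Fill the $k$ members from $R$. At least $k-j_0$ members are ordinary, with a common measure $1-x\le1-x_0$. So $|R|\ge(k-j_0)x\ge t_0/2$. For every class,
$$e(A_i)\le\theta_i\,e(A_i,R),\qquad e(A_i,R)\le1,$$
and moreover $\sum_ie(A_i,R)=kw(R)\le k(1-b)$.

An ordinary class has $\theta_i\le1/(k-j_0)$. By (5) and $1/k=o(u)$, the ordinary classes together cost at most
$$\frac{1-b}{\bigl[(1-j_0/k)\,r\,(1-r/k)\bigr]^p}=1-pu+o(u).$$

A special class has $\theta_i\le4b/t_0$. Since $\Gamma=ur$, the special classes together cost at most
$$j_0\Bigl(\frac{8p}{rt_0}\Bigr)^p=O\bigl(u\,t_0^{1-p}\bigr)=o(u).$$

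For large $k$, the total cost is therefore at most $1-pu/2$, for every graph far enough along the sequence. This contradiction proves Proposition 8 and completes the proof of Theorem 1. ∎
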